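\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Nil}{{\rm Nil}_3}
\newcommand{\ISU}{{\rm SU}_{1,1}}
\newcommand{\isu}{\mathfrak{su}_{1,1}}
\newcommand{\SL}{{\rm SL}_2\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\di}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The Sym formula in the Heisenberg group]
{The Sym formula for minimal surfaces in the three-dimensional
Heisenberg group as a homomorphism}
\author{Claude}
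\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Sym formula of Dorfmeister,
Inoguchi and Kobayashi for minimal surfaces in the Heisenberg group $\Nil$.
The formula is a group homomorphism from based paths in $\ISU$ to $\Nil$,
and this homomorphism turns Uhlenbeck's extended solutions into harmonic maps.
No Dirac, Gauss or Codazzi equation is needed. The argument extends to all
harmonic maps from a simply connected planar domain into $\Nil$, and in
particular to minimal surfaces with vertical points.
\end{abstract}
\maketitle

\section*{Introduction}
Since the work of Sym \cite{Sym} and Bobenko \cite{Bobenko}, many surfaces in
space forms have been obtained by differentiating a family of frames once
with respect to a spectral parameter $\lambda$. Minimal surfaces in $\Nil$
have a family of frames as well, because their normal Gauss maps are harmonic
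maps into the hyperbolic plane, see Daniel \cite{Daniel}. The immersion
formula in this case was found by Cartier \cite{Cartier} and by Dorfmeister,
Inoguchi and Kobayashi \cite[Theorem 6.1]{DIK}. It is the central result of
\cite{DIK}, where it leads to a generalized Weierstrass type representation.
It contains a second derivative in $\lambda$, and
\cite[Remark 6.2]{DIK} asks for a geometric explanation of this term.

The proof in \cite{DIK} rests on the nonlinear Dirac equation of Berdinsky
and Taimanov \cite{BT}, on Berdinsky's linear system and on the holomorphicity
of the Abresch-Rosenberg differential \cite{AR}. It differentiates the formula
in spinor components, and it recognizes the original surface from its
fundamental data. The shortest earlier proof that we know is Cartier's.
He starts from a solution of the Gauss-Codazzi equations, states
differential identities for the height function and for an auxiliary surface
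in Minkowski space, and compares them with Daniel's minimality criterion.
This treats the passage from frames to surfaces, but not the Gauss map or the
recovery of a given surface.

Here both directions come from two algebraic facts. First, in terms of Pauli
matrices the Levi-Civita connection of $\Nil$ is a commutator. Hence a map
into $\Nil$ is harmonic exactly when a standard family of $\isu$-valued
connections is flat (Lemma \ref{lem:flat}). Second, the Sym formula is a group
homomorphism (Lemma \ref{lem:hom}). A homomorphism carries Maurer-Cartan forms
to Maurer-Cartan forms, so $f^{-1}df$ is obtained from the first two
derivatives of one scalar function. Minimality is then the Maurer-Cartan
equation of the frame, and the original surface is recovered because it has
the same $f^{-1}df$. This proves the theorem of \cite{DIK}, including its
corollary on the associated family (Theorem \ref{thm:Sym}). It also explains
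the second derivative and gives a formula that is valid at vertical points
(Theorem \ref{thm:harmonic}).

Several ingredients are known. The family of connections is that of Pohlmeyer
\cite{Pohlmeyer} and Uhlenbeck \cite{Uhlenbeck}, and the gauge $k(t)$ below is
the usual untwisting of loops. The linear map $J$ below is the infinitesimal
form of the duality with spacelike surfaces of constant mean curvature in
Minkowski space \cite{FM, Lee, Manzano}. This map and the equation $T=0$
below are already visible, in components, in Cartier's proof. The monodromy
computations in \cite[Section 9.3]{DIK} and \cite[Section 1]{DIK2} are
instances of the product rule behind Lemma \ref{lem:hom}, and an
interpretation of the linear isomorphism $\isu\cong\mathfrak{nil}_3$ is given
in the last appendix of \cite{DIK2}. To our knowledge, the homomorphism has
not been used to prove the formula, and Theorem \ref{thm:harmonic} is new.

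Sections \ref{sc:flat} and \ref{sc:hom} establish the two facts and combine
them. In Section \ref{sc:frames} we recall extended frames and prove that they
exist, and in Section \ref{sc:Sym} we prove the Sym formula. Section
\ref{sc:DPW} deduces the generalized Weierstrass type representation by the
standard method of \cite{DPW}; only there is a loop group decomposition used.
The results of \cite{DIK} on nonzero mean curvature are neither used nor
discussed. Throughout, $\D\subset\C$ is a simply connected domain, all maps
are smooth, and numbers in \cite{DIK} refer to the arXiv version.

\section{Harmonic maps into $\Nil$}\label{sc:flat}
\subsection{}
In exponential coordinates, $\Nil$ is its Lie algebra
$\mathfrak{nil}_3=\R^3$ with the product
\begin{equation}\label{eq:product}
x\cdot y=x+y+\tfrac12(x_1y_2-x_2y_1)e_3 .
\end{equation}
The metric is the left-invariant one for which $e_1,e_2,e_3$ are orthonormal.
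For left-invariant vector fields, Koszul's formula gives
\begin{equation}\label{eq:LC}
\nabla_XY=\tfrac12\,RX\times Y,\qquad R=\di(1,1,-1).
\end{equation}
A map $f:\D\to\Nil$ is harmonic if $\nabla_{\bar z}f_z=0$, and a conformal
immersion is minimal if and only if it is harmonic.

\subsection{}
Put $\sigma_3=\di(1,-1)$. The group $\ISU\subset\SL$ and its Lie algebra are
the fixed sets of the involutions
$g^\tau=\sigma_3(\bar g^{\,t})^{-1}\sigma_3$ and
$X^\tau=-\sigma_3\bar X^t\sigma_3$. The basis
\[
\E_1=\frac12\begin{pmatrix}0&i\\-i&0\end{pmatrix},\quad
\E_2=\frac12\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\quad
\E_3=\frac12\begin{pmatrix}-i&0\\0&i\end{pmatrix}
\]
of $\isu$ satisfies $[\E_1,\E_2]=\E_3$, $[\E_2,\E_3]=-\E_1$ and
$[\E_3,\E_1]=-\E_2$. Let $\Xi:\isu\to\R^3$ be the linear map with
$\Xi\E_j=e_j$, extended complex linearly. We write $X^o$ and $X^d$ for the
off-diagonal and diagonal parts of a matrix $X$. Define
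$J:\C^3\to\mathfrak{sl}_2\C$ by
\begin{equation}\label{eq:J}
JX=x_1\E_1+x_2\E_2-ix_3\E_3,\qquad\text{so that}\qquad
J^{-1}P=\Xi(P^o+iP^d).
\end{equation}
The $Je_j$ are Pauli matrices multiplied by $-1/2$, and
\begin{equation}\label{eq:Pauli}
[JX,JY]=iJ(X\times Y),\qquad (JX)^\tau=J(R\bar X).
\end{equation}
Finally, for $t\in\R$ let
\begin{equation}\label{eq:a}
a(t)=\frac{e^{-2it}-1}{2i}=-e^{-it}\sin t .
\end{equation}
Then $|a|^2=\Im a$, $a(0)=0$, $a'(0)=-1$ and $a''(0)=2i$.

\begin{Lemma}\label{lem:flat}
For $f:\D\to\Nil$ put $P=J(f^{-1}f_z)$. The following statements are
equivalent{\rm:}
\begin{enumerate}
\item $f$ is harmonic.
\item $T:=P_{\bar z}+\frac i2[P,P^\tau]$ vanishes.
\item For $\beta=a(t)P\,dz+\overline{a(t)}P^\tau d\bar z$, the connection
$d+\beta$ is flat for all $t$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By \eqref{eq:LC} and \eqref{eq:Pauli} we have
$J(f^{-1}\nabla_{\bar z}f_z)=T$. Since $|a|^2=\Im a$,
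\[
d\beta+\beta\wedge\beta=(\bar aT^\tau-aT)\,dz\wedge d\bar z .
\]
This vanishes if $T=0$. If it vanishes, then $t=\pi/2$ gives $T^\tau=-T$, and
$t=\pi/4$ then gives $T=0$.
\end{proof}

\section{The Sym homomorphism}\label{sc:hom}
\subsection{}
Let $\mathcal G$ be the group of paths $\gamma:\R\to\ISU$ with
$\gamma(0)=\id$, under pointwise multiplication. A prime denotes
$\partial_t$. Put $\mu_\gamma=-\gamma'\gamma^{-1}$ and
\[
S(\gamma)=\Xi\left(\mu_\gamma^{\,o}-\tfrac12(\mu_\gamma')^d\right)\big|_{t=0}.
\]

\begin{Lemma}\label{lem:hom}
The map $S:\mathcal G\to\Nil$ is a homomorphism. Consequently, if
$G:\D\to\mathcal G$, $\beta=G^{-1}dG$ and $f=S(G)$, then
\begin{equation}\label{eq:dS}
f^{-1}df=\Xi\left(-(\beta')^o+\tfrac12(\beta'')^d\right)\big|_{t=0}.
\end{equation}
\end{Lemma}
\begin{proof}
The product rule gives $\mu_{\gamma\delta}=\mu_\gamma+\ad(\gamma)\mu_\delta$.
Hence, at $t=0$,
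\[
\mu_{\gamma\delta}=\mu_\gamma+\mu_\delta,\qquad
\mu_{\gamma\delta}'=\mu_\gamma'+\mu_\delta'-[\mu_\gamma,\mu_\delta].
\]
For $X=\sum x_j\E_j$ and $Y=\sum y_j\E_j$ we have
$[X,Y]^d=(x_1y_2-x_2y_1)\E_3$. Thus
$S(\gamma\delta)=S(\gamma)\cdot S(\delta)$ by \eqref{eq:product}.

Replacing $G$ by $G(z_0)^{-1}G$ therefore changes neither side of
\eqref{eq:dS}. So, to check it at $z_0$, we may assume that $G(z_0)$ is the
constant path $\id$. Then $f^{-1}df=df$ and $d\mu_G=-\beta'$ at $z_0$.
\end{proof}

\subsection{}
Following \cite{Uhlenbeck}, we call $G:\D\to\mathcal G$ an \emph{extended
solution} with coefficient $P$ if $G^{-1}G_z=a(t)P$, where $P$ does not depend
on $t$.

\begin{Theorem}\label{thm:harmonic}
If $G$ is an extended solution with coefficient $P$, then $f=S(G)$ is harmonic
and $J(f^{-1}f_z)=P$. Conversely, for every harmonic map $f:\D\to\Nil$ there
is an extended solution $G$, $\pi$-periodic in $t$, such that $S(G)$ is a left
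translate of $f$.
\end{Theorem}
\begin{proof}
Since $a'(0)=-1$ and $a''(0)=2i$, formula \eqref{eq:dS} reads
\[
f^{-1}f_z=\Xi(P^o+iP^d)=J^{-1}P.
\]
As $G$ is $\ISU$-valued, $G^{-1}dG$ is the form $\beta$ of Lemma
\ref{lem:flat}. It is flat, so $f$ is harmonic.

Conversely, if $f$ is harmonic, then its form $\beta$ is flat, and we can
solve $G^{-1}dG=\beta$ with $G(z_0,t)=\id$. The solution is $\pi$-periodic in
$t$ and equals $\id$ at $t=0$. By the first part, $S(G)$ and $f$ have the same
Maurer-Cartan form.
\end{proof}

\begin{Remark}
\mbox{}
\begin{enumerate}
\item The first derivative $\gamma\mapsto\mu_\gamma(0)$ is a homomorphism to
the abelian group $(\isu,+)$; this is the classical Sym formula. A commutator
in $\mathcal G$ equals $\id+O(t^2)$, so a homomorphism onto the non-abelian
group $\Nil$ cannot depend on the first derivative alone. This is the reason
for the second derivative.
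\item Theorem \ref{thm:harmonic} assumes neither conformality nor
transversality to $e_3$. For example, $P=\frac12(\E_1-\E_3)$ and
$G=\exp(2\Re(a(t)z)P)$ give the vertical plane $S(G)=(\Re z,0,\Im z)$, which
has no extended frame in the sense of the next section.
\end{enumerate}
\end{Remark}

\section{Extended frames of minimal surfaces}\label{sc:frames}
\subsection{}
We use the notation of \cite{DIK}. A map $f:\D\to\Nil$ is a conformal
immersion exactly when $f^{-1}f_z$ is a nonzero null vector, that is, when
\begin{equation}\label{eq:spinors}
f^{-1}f_z=\left(\bar\psi_2^{\,2}-\psi_1^2,\;
i(\bar\psi_2^{\,2}+\psi_1^2),\;2\psi_1\bar\psi_2\right)
\end{equation}
for a nowhere vanishing pair $(\psi_1,\psi_2)$, which is unique up to sign.
The \emph{support function}, the \emph{normal Gauss map} and, for a minimal
surface, the coefficient of the \emph{Abresch-Rosenberg differential}
$4B\,dz^2$ are
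\[
h=2(|\psi_1|^2-|\psi_2|^2),\qquad g=\psi_2/\bar\psi_1,\qquad
B=\tfrac i2\left(\psi_1(\bar\psi_2)_z-\bar\psi_2(\psi_1)_z\right).
\]
Here $g$ is the stereographic image of the left translated unit normal, whose
$e_3$-component has the sign of $h$. We call $f$ \emph{upward} if $h>0$. Every
nowhere vertical surface is upward, possibly after the isometry
$x\mapsto(x_1,-x_2,-x_3)$. An upward surface has the \emph{spinor frame}
\begin{equation}\label{eq:K}
K=\sqrt{\frac2h}\begin{pmatrix}
\psi_1/\sqrt i&\psi_2/\sqrt i\\
\sqrt i\,\bar\psi_2&\sqrt i\,\bar\psi_1\end{pmatrix}\in\ISU .
\end{equation}
Let $\pi_h(X)=-2X_{12}/(1-2iX_{11})$ be the stereographic projection of the
hyperbolic plane $\ad(\ISU)\frac i2\sigma_3$ onto the unit disk, and let
$E_{jk}$ be the matrix units.

\begin{Lemma}\label{lem:spinor}
Let $K:\D\to\ISU$ and $h:\D\to(0,\infty)$. A map $f:\D\to\Nil$ is an upward
conformal immersion with spinor frame $K$ and support function $h$ if and only
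if
\begin{equation}\label{eq:P}
J(f^{-1}f_z)=\tfrac h2\ad(K)E_{12}.
\end{equation}
In this case $g=\pi_h(\frac i2\ad(K)\sigma_3)$ and
$B=\frac{ih}4(K^{-1}K_z)_{21}$.
\end{Lemma}
\begin{proof}
Read as a definition of $\psi_1$ and $\psi_2$, equation \eqref{eq:K} gives
$h=2(|\psi_1|^2-|\psi_2|^2)$ and
\[
\tfrac h2\ad(K)E_{12}=
\begin{pmatrix}-\psi_1\bar\psi_2&-i\psi_1^2\\
-i\bar\psi_2^{\,2}&\psi_1\bar\psi_2\end{pmatrix}.
\]
This is the image under $J$ of the right-hand side of \eqref{eq:spinors}. For
the last assertion, substitute \eqref{eq:K} into
$\pi_h(\frac i2\ad(K)\sigma_3)=iK_{12}/K_{22}$ and
$(K^{-1}K_z)_{21}=K_{11}(K_{21})_z-K_{21}(K_{11})_z$.
\end{proof}

\subsection{}
Consider matrices of the form
\begin{equation}\label{eq:U}
U(\lambda)=\begin{pmatrix}u&\lambda^{-1}q\\\lambda^{-1}s&-u\end{pmatrix},
\qquad\lambda\in\mathbb S^1,
\end{equation}
with functions $u,q,s$ on $\D$. For $k(t)=\di(e^{it/2},e^{-it/2})$,
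conjugation by $k(t)^{-1}$ multiplies the upper right entry by $e^{-it}$ and
the lower left entry by $e^{it}$. Hence
\begin{equation}\label{eq:untwist}
\ad(k(t)^{-1})\,U(\lambda e^{it})=U(\lambda)+a(t)\,2i\lambda^{-1}q\,E_{12}.
\end{equation}

\begin{Definition}
Let $f$ be an upward conformal minimal immersion, and put $e^{w/2}=ih/4$. An
\emph{extended frame} of $f$ is a map $F:\D\times\mathbb S^1\to\ISU$ such that
$F|_{\lambda=1}$ is the spinor frame and $F^{-1}F_z=U(\lambda)$ with
\begin{equation}\label{eq:uqs}
u=\tfrac14w_z,\qquad q=-e^{w/2},\qquad s=Be^{-w/2}.
\end{equation}
\end{Definition}
Since $F^{-1}F_{\bar z}=U(\lambda)^\tau$, this is the definition of
\cite[Section 5]{DIK}.

\begin{Theorem}\label{thm:frame}
Every upward conformal minimal immersion $f:\D\to\Nil$ has an extended frame
$F$ with $F(-\lambda)=\ad(\sigma_3)F(\lambda)$.
\end{Theorem}
\begin{proof}
Let $K$ be the spinor frame, and define $u,q,s$ by $K^{-1}K_z=U(1)$. By
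\eqref{eq:P} we have $P=\frac h2\ad(K)E_{12}$ and
$P^\tau=\frac h2\ad(K)E_{21}$. The equation
$T^\tau=(P^\tau)_z+\frac i2[P,P^\tau]=0$ of Lemma \ref{lem:flat} therefore
says
\[
\left(\frac{h_z}h-2u\right)E_{21}+\left(q+\frac{ih}4\right)\sigma_3=0 .
\]
Together with the formula for $B$ in Lemma \ref{lem:spinor}, this is
\eqref{eq:uqs}. In particular $P=2iq\ad(K)E_{12}$. Take $G$ from Theorem
\ref{thm:harmonic} and set
\[
F(e^{it})=k(t)\,G(t)K\,k(t)^{-1}.
\]
Replacing $t$ by $t+\pi$ conjugates the right-hand side by $\sigma_3$, so $F$
is well defined and has the stated symmetry. Moreover $F(1)=K$, and
\eqref{eq:untwist} gives
\[
F^{-1}F_z=\ad(k(t))\bigl(U(1)+a(t)\,2iqE_{12}\bigr)=U(e^{it}).\qedhere
\]
\end{proof}

\section{Sym formula}\label{sc:Sym}
The following theorem contains \cite[Theorem 6.1 and Corollary 6.3]{DIK}. As
in \cite{DIK2}, the frame is not required to come from a given surface.

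\begin{Theorem}\label{thm:Sym}
Let $F:\D\times\mathbb S^1\to\ISU$ satisfy $F^{-1}F_z=U(\lambda)$, where
$U(\lambda)$ has the form \eqref{eq:U} and $q$ has no zeros. Define
\[
N_m=\tfrac i2\ad(F)\sigma_3,\qquad
m=-i\lambda(\partial_\lambda F)F^{-1}-N_m,
\]
\begin{equation}\label{eq:Sym}
f^\lambda=\Xi\left(m^o-\tfrac i2\lambda(\partial_\lambda m)^d\right):
\D\to\Nil .
\end{equation}
Then the following statements hold{\rm:}
\begin{enumerate}
\item For each $\lambda\in\mathbb S^1$, the map $f^\lambda$ is an upward
conformal minimal immersion. Its normal Gauss map is $\pi_h\circ N_m$, its
support function is $4|q|$, and its Abresch-Rosenberg coefficient is
$B^\lambda=-\lambda^{-2}qs$.
\item If $F$ is an extended frame of a minimal surface $f$, then every
$f^\lambda$ has the support function of $f$, we have
$B^\lambda=\lambda^{-2}B$, and $f^1$ is a left translate of $f$.
\end{enumerate}
\end{Theorem}
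\begin{proof}
Fix $\lambda$ and define $G:\D\to\mathcal G$ by
\[
G(t)=F(\lambda e^{it})\,k(t)\,F(\lambda)^{-1}.
\]
Then $\mu_G(t)=m(\lambda e^{it})$, so $f^\lambda=S(G)$. By
\eqref{eq:untwist}, $G$ is an extended solution with coefficient
\[
P=2i\lambda^{-1}q\ad(F(\lambda))E_{12}.
\]
By Theorem \ref{thm:harmonic}, $f^\lambda$ is harmonic and
$J((f^\lambda)^{-1}f^\lambda_z)=P$.

Choose $\varepsilon:\D\to\mathbb S^1$ with
$\varepsilon^2=i\lambda^{-1}q/|q|$, and put
$K=F(\lambda)\di(\varepsilon,\bar\varepsilon)$. Then $P=2|q|\ad(K)E_{12}$. By
Lemma \ref{lem:spinor}, $f^\lambda$ is an upward conformal immersion, hence
minimal, with support function $4|q|$. Its Gauss map is $\pi_h\circ N_m$
because $\ad(K)\sigma_3=\ad(F(\lambda))\sigma_3$, and
$B^\lambda=i|q|\,\varepsilon^2\lambda^{-1}s=-\lambda^{-2}qs$. This proves (1).

For an extended frame of $f$ we have $q=-ih/4$ and $qs=-B$. At $\lambda=1$
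the coefficient is $P=\frac h2\ad(F(1))E_{12}$, which is $J(f^{-1}f_z)$ by
\eqref{eq:P}. So $f^1$ and $f$ have the same Maurer-Cartan form, and (2)
follows.
\end{proof}

\begin{Remark}\label{rem:gauge}
Multiplying $F$ on the right by a diagonal unitary matrix function that is
independent of $\lambda$ preserves $m$ and the form \eqref{eq:U}. If we use
$\di(\varepsilon,\bar\varepsilon)$ with the $\varepsilon$ belonging to
$\lambda=1$, then $F(1)$ becomes the spinor frame of $f^1$, and
\eqref{eq:uqs} holds by the proof of Theorem \ref{thm:frame}. Thus, up to such
a gauge, every $F$ in Theorem \ref{thm:Sym} is an extended frame of $f^1$.
\end{Remark}

\section{Generalized Weierstrass type representation}\label{sc:DPW}
We now recover the construction of \cite[Section 8]{DIK}. The factorization
argument is the standard one \cite{DPW, BRS}.

Let $\Lambda$ be the group of smooth loops $g:\mathbb S^1\to\SL$ with
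$g(-\lambda)=\ad(\sigma_3)g(\lambda)$. Let $\Lambda^+$ and $\Lambda^-$ consist
of the loops that extend holomorphically to $|\lambda|<1$ and to
$1<|\lambda|\le\infty$, respectively. Their values at $0$ and $\infty$ are
diagonal, and $\Lambda^\pm_*$ denotes the subgroup where this value is $\id$.
The involution $\tau$ acts pointwise on $\Lambda$ and exchanges $\Lambda^+$
and $\Lambda^-$. We use Birkhoff's theorem \cite{PS, DPW}: the multiplication
maps $\Lambda^\pm_*\times\Lambda^\mp\to\Lambda$ are diffeomorphisms onto open
subsets.

{\bf Step I.} Take holomorphic functions $p$ and $B$ on $\D$, with $p$ nowhere
zero. (For meromorphic data, restrict to a domain on which this holds.) Choose
a solution $C:\D\to\Lambda$ of
\begin{equation}\label{eq:xi}
C^{-1}dC=\xi=\lambda^{-1}\begin{pmatrix}0&-p\\B/p&0\end{pmatrix}dz .
\end{equation}

{\bf Step II.} Suppose that $C^{-1}C^\tau\in\Lambda^+_*\Lambda^-$ at a point
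$z_*$. Shrink $\D$ around $z_*$ so that this holds everywhere, and write
\begin{equation}\label{eq:Birkhoff}
C^{-1}C^\tau=V_+\di(v,v^{-1})V_-^{-1},\qquad V_\pm\in\Lambda^\pm_* .
\end{equation}
We shall see that $v$ is real. Put $\Delta=\di(|v|^{1/2},|v|^{-1/2})$ and
$\omega_0=\left(\begin{smallmatrix}0&\lambda\\-\lambda^{-1}&0
\end{smallmatrix}\right)$. Set $F=CV_+\Delta$ if $v>0$, and
$F=\omega_0CV_+\Delta$ if $v<0$.

{\bf Step III.} Insert $F$ into \eqref{eq:Sym}.

\begin{Theorem}
The function $v$ is real, and $F$ satisfies the hypotheses of Theorem
\ref{thm:Sym} with $q=-p/|v|$ and $s=|v|B/p$. Hence each $f^\lambda$ is a
minimal surface with support function $4|p/v|$ and $B^\lambda=\lambda^{-2}B$.
Up to a left translation, every upward minimal surface arises in this way near
each of its points.
\end{Theorem}
\begin{proof}
The loop $W=C^{-1}C^\tau$ satisfies $W=(W^\tau)^{-1}$. Uniqueness in
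\eqref{eq:Birkhoff} gives $V_-=V_+^\tau$ and $v=\bar v$. Therefore
\[
(CV_+\Delta)^\tau=C^\tau V_-\Delta^{-1}=\operatorname{sign}(v)\,CV_+\Delta .
\]
Since $\omega_0^\tau=-\omega_0$, we obtain $F^\tau=F$ in both cases. Next,
\[
F^{-1}dF=\ad((V_+\Delta)^{-1})\,\xi+(V_+\Delta)^{-1}d(V_+\Delta),
\]
and the only term with a negative power of $\lambda$ is
$\ad(\Delta^{-1})\xi$. Thus $F^{-1}F_{\bar z}$ contains no negative powers,
and so $F^{-1}F_z=(F^{-1}F_{\bar z})^\tau$ contains no positive powers. Its
constant term is diagonal because $F\in\Lambda$. This is \eqref{eq:U} with the
stated $q$ and $s$.

Conversely, let $F$ be the extended frame from Theorem \ref{thm:frame}. Near
$z_*$ write $F(z_*)^{-1}F=F_-V$ with $F_-\in\Lambda^-_*$ and $V\in\Lambda^+$,
and let $V|_{\lambda=0}=\di(b,b^{-1})$. For $C=F(z_*)F_-=FV^{-1}$, the form
\[
C^{-1}dC=F_-^{-1}dF_-=\ad(V)(F^{-1}dF)-dV\,V^{-1}
\]
contains only negative powers of $\lambda$. Hence it is \eqref{eq:xi} with
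$p=b^2e^{w/2}$. The Maurer-Cartan equation gives $d\xi=0$, so $p$ and $B$ are
holomorphic. Finally $C^{-1}C^\tau=V(V^\tau)^{-1}$, whence $v=|b|^2$ and Step
II returns $F\di(|b|/b,\,b/|b|)$. Now apply Remark \ref{rem:gauge} and Theorem
\ref{thm:Sym}\,(2).
\end{proof}

\begin{Remark}
The potential $\xi$ of a minimal surface extends meromorphically to all of
$\D$. This is a general fact about extended frames, \cite[Lemma 2.6]{DPW},
which is quoted for the same purpose in \cite{DIK}. We have not used it.
\end{Remark}

\end{document}
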